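\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\calP{\mathcal P}
\def\calH{\mathcal H}
\def\E{\mathbb E}
\def\supp{\mathrm{supp}}
\def\Var{\mathrm{Var}}
\def\ac{\alpha_{\mathrm c}}

\begin{document}
\title{Contraction of R\'enyi Divergences Beyond Order One: The Critical Order and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Strong Data-Processing constant of a discrete channel under the R\'enyi Divergence of order $\alpha$ is known to equal its $\chi^2$ counterpart $\eta$ when $\alpha\leq1$. We determine how far this identity extends. If $0<\eta<1$, it holds exactly up to a critical order $\ac$ satisfying
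\[
\frac{2(1-\theta^2)}{1-\theta^2+9(1-\eta)}\leq\ac(\ac-1)\leq\frac15,
\]
where $\theta=\tanh(\varepsilon/2)$ and $\varepsilon\in(0,\infty]$ is the Local Differential Privacy level of the channel. Both bounds are sharp. In particular, $\ac>1$ precisely when the rows of the channel have a common support. We compute $\ac$ for $q$-ary symmetric channels, and find the value $(5+3\sqrt5)/10\approx1.1708$ for every non-degenerate Binary Symmetric Channel. This answers a question of Yadav, and the same method proves Yadav's conjecture on Jeffreys--R\'enyi Divergences.
\end{abstract}
\begin{IEEEkeywords}
R\'enyi Divergences, Hellinger Divergences, Strong Data-Processing Inequality, Local Differential Privacy, Markov Chains
\end{IEEEkeywords}

\section{Introduction}\noindent
Two distributions become harder to tell apart once they have passed through a noisy channel, and a Strong Data-Processing Inequality (SDPI) measures by how much. The best constant in such an inequality depends on the divergence less than one might expect. The KL Divergence and the $\chi^2$-Divergence give the same constant $\eta_{\chi^2}(K)$ for every channel $K$~\cite{AG}, as does every $\varphi$-Divergence with a non-affine operator convex generator~\cite{CRS,Rag}. Such identities are useful because $\eta_{\chi^2}(K)$ can be computed by a one-dimensional search for each pair of input symbols~\cite{OP}.

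The constant $\eta_\alpha(K)$ of the R\'enyi Divergence of order $\alpha$ has been studied more recently~\cite{JEG,Grosse,VEG1,VEG2,HE}. Vandenbroucque, Esposito and Gastpar~\cite[Theorem 3]{VEG1} proved that
\begin{equation}\label{eq:identity}
\eta_\alpha(K)=\eta_{\chi^2}(K)
\end{equation}
for $\alpha\leq1$, and showed that a channel whose rows have different supports does not contract at all when $\alpha>1$. Their extended paper~\cite{VEG2} adds, among other results, monotonicity in $\alpha$ and upper bounds at higher orders. Yadav~\cite{Yadav} then considered the symmetrised (Jeffreys--R\'enyi) divergence. That work finds the last order at which the analogue of~\eqref{eq:identity} holds for the Binary Symmetric Channel, and conjectures its value for $q$-ary symmetric channels. For $\eta_\alpha$ itself it gives numerical estimates, observes that the threshold of the Binary Symmetric Channel appears not to depend on the crossover probability, and leaves its exact characterisation open.

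Our main result, Theorem~\ref{thm:main}, extends~\eqref{eq:identity} to an explicit range of orders above one for every channel whose rows have a common support. This range is the largest that can be guaranteed from $\eta_{\chi^2}(K)$ and $\eta_\infty(K)$. The theorem also shows that no channel with $0<\eta_{\chi^2}(K)<1$ satisfies~\eqref{eq:identity} beyond the universal order
\begin{equation*}
\alpha_\star\triangleq\frac{5+3\sqrt5}{10}=1.1708\ldots,
\end{equation*}
and Binary Symmetric Channels reach this limit. The main tool is a non-linear SDPI for Hellinger Divergences with an optimal constant.

Section~\ref{sec:background} fixes notation and lists the known facts we use. Section~\ref{sec:main} states the main results. Section~\ref{sec:applications} applies them to Local Differential Privacy (LDP), to Markov chains, and to the conjecture of~\cite{Yadav}.

\section{Background and Definitions}\label{sec:background}\noindent
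All alphabets are finite and all logarithms are natural. We write $\calP(\X)$ for the probability measures on $\X$, where $|\X|\geq2$, and $\delta_x$ for the Dirac mass at $x$. The order mostly enters through
\begin{equation*}
\kappa\triangleq\alpha(\alpha-1),
\end{equation*}
which is increasing for $\alpha\geq1$ and equals $1/5$ at $\alpha_\star$. Note that $2-\kappa=(2-\alpha)(1+\alpha)$.

\subsection{Markov Kernels}\noindent
A channel is a Markov kernel $K\in\calP(\Y|\X)$. Its rows are $K_x=K(\cdot|x)\in\calP(\Y)$, and it maps $\mu\in\calP(\X)$ to $\mu K=\sum_x\mu(x)K_x$. We write $\mathrm{BSC}(p)$ for the Binary Symmetric Channel that flips its input with probability $p$.

\begin{definition}
The \emph{contrast} of $K$ is
\begin{equation*}
\theta(K)\triangleq\max_{x,x',y}\frac{|K_x(y)-K_{x'}(y)|}{K_x(y)+K_{x'}(y)}\in[0,1],
\end{equation*}
where triples with a zero denominator are omitted.
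\end{definition}

Thus $\theta(K)<1$ exactly when all rows have the same support. The channel is $\varepsilon$-LDP, meaning that $K_x(y)\leq e^\varepsilon K_{x'}(y)$ for all $x,x',y$, exactly when $\theta(K)\leq\tanh(\varepsilon/2)$.

\subsection{Divergences and SDPI Constants}\noindent
For $\nu\ll\mu$ and a convex $\varphi$ with $\varphi(1)=0$, let $D_\varphi(\nu\|\mu)=\E_\mu[\varphi(\mathrm d\nu/\mathrm d\mu)]$. The Hellinger Divergence $\calH_\alpha$ of order $\alpha>0$ has generator $(t^\alpha-1)/(\alpha-1)$, so that $\calH_2=\chi^2$. The R\'enyi Divergence~\cite{vEH} is
\begin{equation*}
D_\alpha(\nu\|\mu)=\frac{\log\big(1+(\alpha-1)\calH_\alpha(\nu\|\mu)\big)}{\alpha-1}.
\end{equation*}
Taking limits defines $D_1=\calH_1=D_{\rm KL}$ and $D_\infty$. The R\'enyi-SDPI constant is
\begin{equation*}
\eta_\alpha(K)=\sup_{\nu\ll\mu,\ \nu\neq\mu}\frac{D_\alpha(\nu K\|\mu K)}{D_\alpha(\nu\|\mu)},
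\end{equation*}
and $\eta_{\chi^2}(K)$ is defined in the same way. When the channel is clear we write
\begin{equation*}
\eta=\eta_{\chi^2}(K),\qquad\theta=\theta(K).
\end{equation*}
One always has $\eta\leq\theta^2$ (see Appendix~\ref{app:binary}), and $\eta=0$ only if all rows coincide. The formula of~\cite[Theorem 5]{VEG1} reads $\eta_\infty(K)=2\theta/(1+\theta)$, so $\theta$ and $\eta_\infty(K)$ determine each other.

We use three known facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item $\eta_\alpha(K)=\eta$ for $0<\alpha\leq1$~\cite[Theorem 3]{VEG1}, and $\eta_\alpha(K)\geq\eta$ for $\alpha>1$~\cite[Corollary 2]{JEG}.
\item If $\theta=1$, then $\eta_\alpha(K)=1$ for all $\alpha>1$~\cite[Theorem 2]{VEG1}.
\item The map $\alpha\mapsto\eta_\alpha(K)$ is non-decreasing on $(0,\infty]$, and $\alpha\mapsto(\alpha-1)\eta_\alpha(K)$ is convex on $(1,\infty)$~\cite[Corollary 2]{VEG2}.
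\end{enumerate}
The following terminology is taken from~\cite{Yadav}.

\begin{definition}
The \emph{critical order} of $K$ is
\begin{equation*}
\ac(K)\triangleq\sup\{\alpha>0:\eta_\alpha(K)=\eta_{\chi^2}(K)\}.
\end{equation*}
\end{definition}

In these terms, (F1) gives $\ac(K)\geq1$.

\section{Main Results}\label{sec:main}\noindent
We begin with an inequality for Hellinger Divergences, use it to locate the critical order, and then treat symmetric channels exactly. Proofs are deferred to the appendix.

\subsection{A Non-Linear Bound for Hellinger Divergences}\noindent
For $\alpha\in(0,2]$ the generator of $\calH_\alpha$ is operator convex, so $K$ contracts $\calH_\alpha$ by the factor $\eta$~\cite{CRS}. When $\alpha>1$ this does not suffice for~\eqref{eq:identity}, because $D_\alpha$ is a strictly concave function of $\calH_\alpha$. We show that the linear bound can be replaced by a concave one as soon as $\theta<1$.

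\begin{theorem}\label{thm:hellinger}
Let $K\in\calP(\Y|\X)$ and $\alpha\in(0,2)$. For all $\nu\ll\mu$,
\begin{equation}\label{eq:hellinger}
\calH_\alpha(\nu K\|\mu K)\leq\frac{\eta\,\calH_\alpha(\nu\|\mu)}{1+c\,\calH_\alpha(\nu\|\mu)},
\end{equation}
where
\begin{equation*}
c=(1-\theta^2)\,\frac{(2-\alpha)(1+\alpha)}{18\alpha}.
\end{equation*}
For any $0<\eta\leq\theta^2<1$, there is a channel with these parameters for which $c$ cannot be increased.
\end{theorem}

For the KL Divergence the constant is $c=(1-\theta^2)/9$. Comparing the concavity gained in~\eqref{eq:hellinger} with that of the logarithm gives the following bound.

\begin{corollary}\label{cor:upper}
For every $K$ and every $\alpha\in(1,2)$,
\begin{equation}\label{eq:upper}
\eta_\alpha(K)\leq\max\left\{\eta,\ 1-(1-\theta^2)\frac{2-\kappa}{9\kappa}\right\}.
\end{equation}
\end{corollary}

\subsection{Location of the Critical Order}\noindent
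If $\theta<1$, the second term in~\eqref{eq:upper} tends to $-\infty$ as $\alpha\downarrow1$. The identity~\eqref{eq:identity} therefore persists on an interval of orders above one. Our main theorem describes this interval.

\begin{theorem}\label{thm:main}
Let $K\in\calP(\Y|\X)$ satisfy $0<\eta<1$, and write $\ac=\ac(K)$. Then $\eta_\alpha(K)=\eta_{\chi^2}(K)$ if and only if $\alpha\leq\ac$, and
\begin{equation}\label{eq:main}
\frac{2(1-\theta^2)}{1-\theta^2+9(1-\eta)}\leq\ac(\ac-1)\leq\frac15.
\end{equation}
Both bounds are sharp:
\begin{enumerate}[a)]
\item For any $0<\eta\leq\theta^2<1$, the lower bound is attained by $\mathrm{BSC}\big(\frac{1-\theta}{2}\big)$ followed by an erasure of probability $1-\eta/\theta^2$. It is also attained whenever $\theta=1$.
\item If $|\X|=2$, the upper bound is attained if and only if $K$ becomes a Binary Symmetric Channel once unused outputs are deleted and outputs with equal likelihood ratios are merged.
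\end{enumerate}
\end{theorem}

The two sides of~\eqref{eq:main} differ by at most $\theta^2/5$, so $\ac$ is close to $\alpha_\star$ for every very noisy channel. We do not have a closed form for $\ac$ that covers all channels. The cases left out of the theorem are trivial: if $\eta\in\{0,1\}$, then~\eqref{eq:identity} holds at every order.

\begin{remark}
The factors $(2-\alpha)(1+\alpha)$ and $1-5\kappa=1+5\alpha-5\alpha^2$ appear in Gilardoni's fourth-order Pinsker inequalities~\cite{Gil}, for Hellinger Divergences and for R\'enyi Divergences of order below one respectively. Pinsker inequalities correspond to the very noisy limit of the Binary Symmetric Channel. Theorem~\ref{thm:main} shows that the positive root of the second polynomial constrains all channels, at every noise level.
\end{remark}

Together with (F2) and (F3), the theorem gives the shape of the whole curve $\alpha\mapsto\eta_\alpha(K)$.

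\begin{corollary}\label{cor:shape}
Let $0<\eta<1$.
\begin{enumerate}[a)]
\item If two rows of $K$ have different supports, then $\ac=1$ and the curve jumps from $\eta$ to $1$ at that order.
\item Otherwise $1<\ac\leq\alpha_\star$, and the curve is constant on $(0,\ac]$ and strictly increasing on $[\ac,\infty)$.
\end{enumerate}
\end{corollary}

Part a) is contained in~\cite{VEG1}. Part b) shows that it is the only situation in which the change of behaviour takes place at order one.

\subsection{Exact Values for Symmetric Channels}\noindent
For $q\geq2$, let $W_{q,u,v}$ be the $q\times q$ channel with diagonal entries $v$ and off-diagonal entries $u$, where $v+(q-1)u=1$. We assume throughout that $u,v>0$ and $u\neq v$. This channel has $\theta=|v-u|/(v+u)$ and $\eta=(v-u)^2/(v+u)$, see also~\cite{GP}.

\begin{theorem}\label{thm:qary}
For $\alpha\in(1,\infty)$, one has $\eta_\alpha(W_{q,u,v})=\frac{(v-u)^2}{v+u}$ if and only if
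\begin{equation*}
\alpha(\alpha-1)\leq\frac{8v}{40v+9(q-2)(v-u)^2}.
\end{equation*}
\end{theorem}

\begin{example}\label{ex:bsc}
For every $p\in(0,1)\setminus\{1/2\}$,
\begin{equation*}
\eta_\alpha(\mathrm{BSC}(p))=(1-2p)^2\iff\alpha\leq\frac{5+3\sqrt5}{10}.
\end{equation*}
The threshold does not depend on $p$, which explains the numerical observation in~\cite[Section V]{Yadav}.
\end{example}

\section{Connections and Applications}\label{sec:applications}
\subsection{Contraction under $\varepsilon$-Local Differential Privacy}\noindent
Asoodeh and Zhang~\cite{AZ} showed that every $\varepsilon$-LDP mechanism contracts the KL Divergence by the factor $\tanh^2(\varepsilon/2)$. For R\'enyi Divergences, the worst mechanism is known to be binary randomised response~\cite{VEG2}. We can now identify exactly the orders at which the order-one guarantees remain valid. Below, mechanisms range over all finite input and output alphabets.

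\begin{corollary}\label{cor:ldp}
Let $\varepsilon\in(0,\infty)$ and $\alpha\in(1,\infty)$.
\begin{enumerate}[a)]
\item Every $\varepsilon$-LDP mechanism satisfies $\eta_\alpha(K)=\eta_{\chi^2}(K)$ if and only if
\begin{equation*}
\alpha(\alpha-1)\leq\frac{4}{11+9\cosh\varepsilon}.
\end{equation*}
\item Every $\varepsilon$-LDP mechanism satisfies $\eta_\alpha(K)\leq\tanh^2(\varepsilon/2)$ if and only if $\alpha\leq\alpha_\star$.
\end{enumerate}
\end{corollary}

\subsection{Powers of a Markov Chain}\noindent
Let $K\in\calP(\X|\X)$ be irreducible and aperiodic with stationary distribution $\pi$. Its uniform distance to stationarity,
\begin{equation*}
d_n\triangleq\max_{x,y}\left|\frac{K^n(y|x)}{\pi(y)}-1\right|,
\end{equation*}
tends to zero. At every order below $\alpha_\star$, the $n$-step R\'enyi and $\chi^2$ constants therefore become equal after finitely many steps. No reversibility is needed.

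\begin{corollary}\label{cor:markov}
If $1<\alpha<\alpha_\star$, then $\eta_\alpha(K^n)=\eta_{\chi^2}(K^n)$ for every $n$ such that $d_n^2\leq(2-10\kappa)/(2-\kappa)$. If $\alpha>\alpha_\star$, the equality fails for every $n$ such that $0<\eta_{\chi^2}(K^n)<1$.
\end{corollary}

\subsection{Relation to Jeffreys--R\'enyi Divergences}\noindent
Let $\eta^{\rm J}_\alpha(K)$ be the SDPI constant of $D_\alpha(\nu\|\mu)+D_\alpha(\mu\|\nu)$. Yadav~\cite[Theorem 3]{Yadav} proved the ``only if'' part of the next statement for all $q$, and the ``if'' part for $q=2$. The remaining case is~\cite[Conjecture 1]{Yadav}, which our method settles.

\begin{theorem}\label{thm:jeffreys}
For $\alpha\in(1,\infty)$, one has $\eta^{\rm J}_\alpha(W_{q,u,v})=\frac{(v-u)^2}{v+u}$ if and only if
\begin{equation}\label{eq:jeffreys}
\alpha(\alpha-1)\leq\frac{4v}{8v+3(q-2)(v-u)^2}.
\end{equation}
\end{theorem}

\newpage
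\onecolumn
\appendices

\section{Some Facts about Binary Inputs}\label{app:binary}\noindent
The first lemma is the argument of Ordentlich and Polyanskiy~\cite{OP}, stated for a general concave bound. A version of it underlies~\cite[Theorem 1]{VEG1}.

\begin{lemma}\label{lem:reduction}
Let $\Gamma:\mathbb R_+\to\mathbb R_+$ be concave. If $D_\varphi(\nu K\|\mu K)\leq\Gamma\big(D_\varphi(\nu\|\mu)\big)$ for all $\nu\ll\mu$ with $|\supp(\mu)|\leq2$, then the same holds for all $\nu\ll\mu$.
\end{lemma}
\begin{IEEEproof}
Let $f=\mathrm d\nu/\mathrm d\mu$. The polytope $\{\hat\mu\in\calP(\supp(\mu)):\E_{\hat\mu}f=1\}$ contains $\mu$, and its vertices $\mu^{(k)}$ have at most two atoms. Write $\mu=\sum_kw_k\mu^{(k)}$ as a convex combination and put $\nu^{(k)}=f\mu^{(k)}$. Then $\nu=\sum_kw_k\nu^{(k)}$ and $D_\varphi(\nu\|\mu)=\sum_kw_kD_\varphi(\nu^{(k)}\|\mu^{(k)})$. Joint convexity of $D_\varphi$ and concavity of $\Gamma$ give
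\begin{equation*}
D_\varphi(\nu K\|\mu K)\leq\sum_kw_kD_\varphi(\nu^{(k)}K\|\mu^{(k)}K)\leq\sum_kw_k\Gamma\big(D_\varphi(\nu^{(k)}\|\mu^{(k)})\big)\leq\Gamma\big(D_\varphi(\nu\|\mu)\big).
\end{equation*}
\end{IEEEproof}

Fix distinct $x,x'\in\X$. For $z\in[-1,1]$, define
\begin{equation*}
\mu_z=\frac{1+z}2\delta_x+\frac{1-z}2\delta_{x'},\qquad Q=\frac{K_x+K_{x'}}2,\qquad S=\frac{K_x-K_{x'}}{K_x+K_{x'}}\quad\text{on }\supp(Q).
\end{equation*}
Then $\mu_zK=(1+zS)Q$, $\E_QS=0$ and $|S|\leq\theta$. For $|z|<1$, the Fisher informations at the output and at the input are
\begin{equation*}
J(z)=\E_Q\left[\frac{S^2}{1+zS}\right],\qquad I(z)=\frac1{1-z^2}.
\end{equation*}
Any formula for the output gives one for the input when applied to the identity channel, for which $S=\pm1$ and $J=I$. Since $\chi^2(\mu_aK\|\mu_bK)=(a-b)^2J(b)$, Lemma~\ref{lem:reduction} with a linear $\Gamma$ yields
\begin{equation}\label{eq:eta}
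\eta=\max_{x\neq x'}\ \sup_{|z|<1}\frac{J(z)}{I(z)}.
\end{equation}
The map $s\mapsto s^2/(1+zs)$ is convex on $[-1,1]$. Bounding it by its chord over $[-\theta,\theta]$ gives $J(z)\leq\theta^2/(1-\theta^2z^2)\leq\theta^2I(z)$, and hence $\eta\leq\theta^2$.

Call $K$ \emph{of erasure type} if $0<\theta<1$ and there is $w\in(0,1]$ such that, for every pair $x\neq x'$, the variable $S$ takes the values $\theta,-\theta,0$ with $Q$-probabilities $w/2,w/2,1-w$. By~\eqref{eq:eta}, such a channel has
\begin{equation}\label{eq:erasure}
\eta=w\theta^2,\qquad J(z)=\frac{\eta}{1-\theta^2z^2},
\end{equation}
and the supremum in~\eqref{eq:eta} is attained at $z=0$. The channel in Theorem~\ref{thm:main}a) is of erasure type, with the prescribed values of $\eta$ and $\theta$. So is $W_{q,u,v}$, for which $w=u+v$ and
\begin{equation}\label{eq:qary}
1-\theta^2=\frac{4uv}{(u+v)^2},\qquad\theta^2-\eta=\frac{(q-2)u(v-u)^2}{(u+v)^2}.
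\end{equation}

The next lemma is a probabilistic form of the classical integral representation of the power function. Representations of this kind are behind the linear bound of~\cite{CRS}. Here we also need the moments of the mixing distribution.

\begin{lemma}\label{lem:beta}
Let $\alpha\in(0,2)$ and $V\sim\mathrm{Beta}(2-\alpha,1+\alpha)$. For $a,b\in(-1,1)$, put $\Delta=a-b$ and $Z=b+\Delta V$. Then
\begin{equation*}
\calH_\alpha(\mu_aK\|\mu_bK)=\frac\alpha2\Delta^2\,\E J(Z),\qquad\calH_\alpha(\mu_a\|\mu_b)=\frac\alpha2\Delta^2\,\E I(Z).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
In terms of rising factorials, $\E V^n=(2-\alpha)_n/(3)_n$, so that $\binom{\alpha}{n+2}=\frac\kappa2(-1)^n\E V^n$. For $\alpha\neq1$ and $|t|<1$, the binomial series gives
\begin{equation*}
\frac{(1+t)^\alpha-1-\alpha t}{\alpha-1}=\frac\alpha2\,t^2\,\E\left[\frac1{1+tV}\right].
\end{equation*}
Both sides are real-analytic in $t>-1$, so the identity holds on that whole range. Substitute $t=\Delta S/(1+bS)$ and integrate against $(1+bS)Q$. The linear term vanishes, and the claim follows. The case $\alpha=1$ follows by continuity.
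\end{IEEEproof}

The mean and the second and third central moments of $V$ are
\begin{equation}\label{eq:moments}
\E V=\frac{2-\alpha}3,\qquad\sigma_2=\frac{2-\kappa}{36},\qquad\sigma_3=\frac{(2-\kappa)(2\alpha-1)}{270}.
\end{equation}

\section{An Inequality for Averaged Fisher Informations}\label{app:key}\noindent
The pointwise bound $J\leq\eta I$ gives $\eta/\E J(Z)\geq1/\E I(Z)$. The following lemma improves this by a multiple of the variance of $Z$, and is the core of the paper.

\begin{lemma}\label{lem:key}
Suppose $K_x\neq K_{x'}$, and let $Z$ be a random variable with $|Z|\leq r$ for some $r<1$. Then
\begin{equation}\label{eq:key}
\frac{\eta}{\E J(Z)}\geq\frac1{\E I(Z)}+(1-\theta^2)\Var(Z).
\end{equation}
If $K$ is of erasure type, then $\Var(Z)$ may be replaced by $\E Z^2$.
\end{lemma}
\begin{IEEEproof}
For $s\in[-1,1]$, let $N(s)=\big(\E[(1+sZ)^{-1}]\big)^{-1}>0$ be the harmonic mean of $1+sZ$. By Fubini's theorem, $\E J(Z)=\E_Q[S^2/N(S)]$.

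\textbf{Step 1: a representation of $N$.} We use the first step of the classical Jacobi continued fraction. Let $M$ be multiplication by $Z$ on the $L^2$ space of its law, and let $M'$ be the compression of $M$ to the functions of mean zero. Put $\xi=Z-\E Z$. We have $1/N(s)=\langle1,(\mathrm{Id}+sM)^{-1}1\rangle$, so the Schur complement formula gives $N(s)=1+s\E Z-s^2\langle\xi,(\mathrm{Id}+sM')^{-1}\xi\rangle$. The operator $M'$ is self-adjoint with norm at most $r$. By the spectral theorem, there is a non-negative measure $\omega$ on $[-r,r]$, of total mass $\|\xi\|^2=\Var(Z)$, such that
\begin{equation}\label{eq:schur}
N(s)=1+s\,\E Z-\int\frac{s^2}{1+st}\,\mathrm d\omega(t).
\end{equation}
In particular, $N$ is concave on $[-1,1]$.

\textbf{Step 2: comparing two chords.} For $\tau\in(0,1]$, let $s\mapsto A_\tau+B_\tau s$ be the affine function that agrees with $N$ at $s=\pm\tau$. Then $A_\tau>0$, and~\eqref{eq:schur} gives
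\begin{equation*}
A_\tau=1-\int\frac{\tau^2}{1-\tau^2t^2}\,\mathrm d\omega(t),\qquad B_\tau=\E Z+\int\frac{\tau^2t}{1-\tau^2t^2}\,\mathrm d\omega(t).
\end{equation*}
Consequently $A_\theta=A_1+\int k(t)\,\mathrm d\omega(t)$ and $B_\theta=B_1-\int t\,k(t)\,\mathrm d\omega(t)$, where
\begin{equation*}
k(t)=\frac1{1-t^2}-\frac{\theta^2}{1-\theta^2t^2}=\frac{1-\theta^2}{(1-t^2)(1-\theta^2t^2)}\geq\frac{1-\theta^2}{1-t^2}.
\end{equation*}
Set $z_0=B_\theta/A_\theta$. Bounding each quadratic in $z_0$ below by its minimum over $\mathbb R$, we obtain
\begin{align*}
A_\theta(1-z_0^2)&=A_\theta(1+z_0^2)-2B_\theta z_0\\
&=\big[A_1(1+z_0^2)-2B_1z_0\big]+\int k(t)\,(1+z_0^2+2tz_0)\,\mathrm d\omega(t)\\
&\geq\frac{A_1^2-B_1^2}{A_1}+\int k(t)\,(1-t^2)\,\mathrm d\omega(t).
\end{align*}
Since $A_1\pm B_1=N(\pm1)$, the first term equals $2/\big(N(1)^{-1}+N(-1)^{-1}\big)=1/\E I(Z)$. Therefore
\begin{equation}\label{eq:chord}
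A_\theta(1-z_0^2)\geq\frac1{\E I(Z)}+(1-\theta^2)\Var(Z).
\end{equation}
The right-hand side is positive, so $|z_0|<1$.

\textbf{Step 3: conclusion.} As $N$ is concave and $|S|\leq\theta$, we have $N(S)\geq A_\theta(1+z_0S)>0$. Hence, by~\eqref{eq:eta},
\begin{equation*}
\E J(Z)=\E_Q\left[\frac{S^2}{N(S)}\right]\leq\frac{J(z_0)}{A_\theta}\leq\frac{\eta}{A_\theta(1-z_0^2)}.
\end{equation*}
Combining this with~\eqref{eq:chord} proves~\eqref{eq:key}.

For the last claim, apply Step 1 to the variable $-Z^2$. It shows that $\phi(s)=\big(\E[(1-sZ^2)^{-1}]\big)^{-1}$ is concave, with $\phi'(0)=-\E Z^2$. Thus $\phi(\theta^2)\geq\phi(1)+(1-\theta^2)\E Z^2$. Here $\phi(1)=1/\E I(Z)$, and $\phi(\theta^2)=\eta/\E J(Z)$ by~\eqref{eq:erasure}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:hellinger} and Corollary~\ref{cor:upper}}\noindent
The map $t\mapsto\eta t/(1+ct)$ is concave on $\mathbb R_+$. By Lemma~\ref{lem:reduction}, it is enough to prove~\eqref{eq:hellinger} for $\nu=\mu_a$ and $\mu=\mu_b$ with $|b|<1$. We may assume $a\neq b$ and $K_x\neq K_{x'}$, since otherwise the left-hand side is zero, and $|a|<1$ by continuity. The variable $Z$ of Lemma~\ref{lem:beta} lies between $a$ and $b$ and has variance $\sigma_2\Delta^2$. Multiplying~\eqref{eq:key} by $2/(\alpha\Delta^2)$ gives
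\begin{equation}\label{eq:reciprocal}
\frac{\eta}{\calH_\alpha(\mu_aK\|\mu_bK)}-\frac1{\calH_\alpha(\mu_a\|\mu_b)}\geq\frac{2(1-\theta^2)\sigma_2}{\alpha}=c,
\end{equation}
which is~\eqref{eq:hellinger}.

To see that $c$ is optimal, take a channel of erasure type and choose $b=-\Delta\,\E V$, so that $\E Z=0$. By~\eqref{eq:erasure}, $\eta/\E J(Z)-1/\E I(Z)=(1-\theta^2)\sigma_2\Delta^2+O(\Delta^4)$. The left-hand side of~\eqref{eq:reciprocal} thus tends to $c$ as $\Delta\to0$. This completes the proof of Theorem~\ref{thm:hellinger}.

For the corollary we need the elementary inequality
\begin{equation}\label{eq:pade}
1+\frac{\lambda h}{1+(1-\lambda)h/2}\leq(1+h)^\lambda,\qquad h\geq0,\quad\lambda\in[0,1].
\end{equation}
With $t=h/(2+h)$, it reads $\frac{1+\lambda t}{1-\lambda t}\leq\big(\frac{1+t}{1-t}\big)^\lambda$. This holds because $t\mapsto\log\frac{1+t}{1-t}$ is convex on $[0,1)$ and vanishes at zero.

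Now let $\alpha\in(1,2)$, and let $\lambda\in[0,1]$ be the right-hand side of~\eqref{eq:upper}. Then $\eta\leq\lambda$ and
\begin{equation*}
\frac{c}{\alpha-1}=(1-\theta^2)\frac{2-\kappa}{18\kappa}\geq\frac{1-\lambda}2.
\end{equation*}
Given $\nu\ll\mu$, put
\begin{equation}\label{eq:h}
h=(\alpha-1)\calH_\alpha(\nu\|\mu),\qquad h'=(\alpha-1)\calH_\alpha(\nu K\|\mu K).
\end{equation}
Theorem~\ref{thm:hellinger} gives $h'\leq\lambda h/(1+(1-\lambda)h/2)$. By~\eqref{eq:pade}, $1+h'\leq(1+h)^\lambda$, that is, $D_\alpha(\nu K\|\mu K)\leq\lambda D_\alpha(\nu\|\mu)$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:qary}}\noindent
Let $0<\eta<1$. If $\theta=1$, then (F1) and (F2) show that~\eqref{eq:identity} holds exactly for $\alpha\leq1$. The lower bound in~\eqref{eq:main} is then an equality. Moreover, $K$ does not reduce to a Binary Symmetric Channel, since such a channel with $\theta=1$ has $\eta=1$. All claims hold in this case, and we assume $\theta<1$ from now on.

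On $(1,\infty)$, the map $\alpha\mapsto\eta_\alpha(K)$ is a supremum of continuous functions, so the set where it is at most $\eta$ is closed in $(1,\infty)$. With (F1) and the monotonicity in (F3), this shows that~\eqref{eq:identity} holds exactly for $\alpha\leq\ac$, once we know that $\ac$ is finite.

\textbf{Lower bound.} Let $\kappa_-$ denote the left-hand side of~\eqref{eq:main}. Since $\eta\leq\theta^2$, we have $\kappa_-\leq1/5$. If $\alpha>1$ and $\kappa\leq\kappa_-$, then $\alpha<2$ and $(2-\kappa)(1-\theta^2)\geq9\kappa(1-\eta)$. Corollary~\ref{cor:upper} gives $\eta_\alpha(K)\leq\eta$, and (F1) gives equality.

\textbf{A local expansion.} As $\theta<1$, the function $J$ is bounded and $J/I$ tends to zero at $z=\pm1$. Hence~\eqref{eq:eta} is attained at some pair $x\neq x'$ and some $z_*\in(-1,1)$. Let $\E_*$ denote expectation under $\mu_{z_*}K$, and define
\begin{equation*}
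R=\frac{S}{1+z_*S},\qquad m_k=\E_*R^k.
\end{equation*}
Let $M_k$ be the same moments for the identity channel. Then $m_1=M_1=0$, and for small $t$,
\begin{equation*}
J(z_*+t)=\E_*\left[\frac{R^2}{1+tR}\right]=\sum_{n\geq0}(-t)^nm_{n+2},\qquad I(z_*+t)=\sum_{n\geq0}(-t)^nM_{n+2}.
\end{equation*}
The function $\eta I-J$ is non-negative and vanishes at $z_*$. It follows that $m_2=\eta M_2$, $m_3=\eta M_3$ and $m_4\leq\eta M_4$. Put
\begin{equation*}
g=\frac{m_3}{m_2}=\frac{M_3}{M_2}=-\frac{2z_*}{1-z_*^2},\qquad\beta=\frac{\eta M_4-m_4}{\eta M_2^2}\geq0.
\end{equation*}
Pearson's inequality between kurtosis and skewness reads
\begin{equation*}
\mathcal E\triangleq\E_*\big[(R^2-gR-m_2)^2\big]=m_4-g^2m_2-m_2^2\geq0.
\end{equation*}
It is an equality for a centred variable with two values, so $M_4=g^2M_2+M_2^2$. Therefore
\begin{equation}\label{eq:beta}
0\leq\beta=1-\eta-\frac{\mathcal E}{\eta M_2^2}\leq1-\eta.
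\end{equation}

Let $\alpha\in(1,\infty)$. For small $\Delta$ of either sign, take $b=z_*-\frac{2-\alpha}3\Delta$ and $a=b+\Delta$, and define $h,h'$ by~\eqref{eq:h} with $(\nu,\mu)=(\mu_a,\mu_b)$. We claim that
\begin{equation}\label{eq:taylor}
h'=\frac\kappa2\big[m_2\Delta^2+\sigma_2m_4\Delta^4-\sigma_3m_5\Delta^5\big]+O(\Delta^6),
\end{equation}
with $\sigma_2,\sigma_3$ given by~\eqref{eq:moments}. For $\alpha<2$, this follows from Lemma~\ref{lem:beta}, because $Z=z_*+\Delta(V-\E V)$. In general,
\begin{equation*}
1+h'=\E_*\left[\Big(1+\tfrac{1+\alpha}3\Delta R\Big)^\alpha\Big(1-\tfrac{2-\alpha}3\Delta R\Big)^{1-\alpha}\right],
\end{equation*}
whose Taylor coefficients in $\Delta$ are polynomials in $\alpha$. So~\eqref{eq:taylor} holds for all $\alpha>1$. The same expansion holds for $h$, with $M_k$ in place of $m_k$. Using $(1+h)^\eta=1+\eta h-\frac12\eta(1-\eta)h^2+O(h^3)$, we arrive at
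\begin{equation}\label{eq:local}
(1+h)^\eta-(1+h')=\frac{\kappa\eta M_2^2}{72}\big[(2-\kappa)\beta-9\kappa(1-\eta)\big]\Delta^4-\frac{\kappa\sigma_3}2(\eta M_5-m_5)\Delta^5+O(\Delta^6).
\end{equation}
If $\eta_\alpha(K)=\eta$, the left-hand side is non-negative, which forces
\begin{equation}\label{eq:necessary}
(2-\kappa)\beta\geq9\kappa(1-\eta).
\end{equation}

\textbf{Upper bound.} By~\eqref{eq:beta}, condition~\eqref{eq:necessary} implies first $\kappa<2$ and then $2-\kappa\geq9\kappa$. Hence $\kappa\leq1/5$, and $\ac\leq\alpha_\star$.

\textbf{Part a) and Theorem~\ref{thm:qary}.} For a channel of erasure type, $z_*=0$, $M_2=M_4=1$ and $m_4=\eta\theta^2$. Thus $\beta=1-\theta^2$, and~\eqref{eq:necessary} says exactly that $\kappa\leq\kappa_-$. So the lower bound is attained. For $W_{q,u,v}$, the identities~\eqref{eq:qary} give
\begin{equation*}
\kappa_-=\frac{2(1-\theta^2)}{10(1-\theta^2)+9(\theta^2-\eta)}=\frac{8v}{40v+9(q-2)(v-u)^2}.
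\end{equation*}

\textbf{Part b).} Let $|\X|=2$. Since $\E_QS=0$, the channel reduces to a Binary Symmetric Channel exactly when $|S|$ is constant. In that case $\eta=\theta^2$, and the two sides of~\eqref{eq:main} agree.

Conversely, suppose that $\ac=\alpha_\star$. Then~\eqref{eq:identity} holds at $\kappa=1/5$, and~\eqref{eq:beta} and~\eqref{eq:necessary} force $\beta=1-\eta$ and $\mathcal E=0$. The coefficient of $\Delta^4$ in~\eqref{eq:local} is then zero. As $\Delta$ may have either sign, the coefficient of $\Delta^5$ must be zero as well. Since $\sigma_3\neq0$, this means $\eta M_5=m_5$. On the other hand, $\mathcal E=0$ means $R^2=gR+m_2$, which gives $m_5=gm_4+m_2m_3=g^3m_2+2gm_2^2$. Likewise $M_5=g^3M_2+2gM_2^2$, so
\begin{equation*}
0=\eta M_5-m_5=2g\,\eta(1-\eta)M_2^2.
\end{equation*}
Thus $g=0$ and $z_*=0$. It follows that $S^2=R^2=m_2$ is constant.

\section{Proof of Corollaries~\ref{cor:shape}, \ref{cor:ldp} and~\ref{cor:markov}}\noindent
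\textbf{Corollary~\ref{cor:shape}.} Part a) follows from (F1) and (F2). In Part b) we have $\theta<1$, so Theorem~\ref{thm:main} gives $1<\ac\leq\alpha_\star$. The function $G(\alpha)=(\alpha-1)(\eta_\alpha(K)-\eta)$ is convex on $(1,\infty)$ by (F3), vanishes at $\ac$, and is positive beyond it. For $\alpha>\ac$,
\begin{equation*}
\eta_\alpha(K)-\eta=\frac{G(\alpha)}{\alpha-\ac}\cdot\frac{\alpha-\ac}{\alpha-1}.
\end{equation*}
Both factors are positive. The first is non-decreasing by convexity, and the second is strictly increasing because $\ac>1$.

\textbf{Corollary~\ref{cor:ldp}.} Channels with $\eta=0$ satisfy both statements trivially. Any other $\varepsilon$-LDP channel has $0<\eta\leq\theta^2\leq\tanh^2(\varepsilon/2)<1$, and therefore
\begin{equation}\label{eq:theta-only}
\kappa_-\geq\frac{2(1-\theta^2)}{10-\theta^2}\geq\frac{2}{1+9\cosh^2(\varepsilon/2)}=\frac4{11+9\cosh\varepsilon}.
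\end{equation}
This proves sufficiency in Part a). For necessity, take $q$-ary randomised response, that is, $W_{q,u,v}$ with $v=e^\varepsilon u$. It has $\theta=\tanh(\varepsilon/2)$ and $\ac(\ac-1)=\kappa_-$. As $q\to\infty$ we have $\eta\to0$, so $\kappa_-$ tends to the right-hand side of~\eqref{eq:theta-only}.

In Part b), if $\kappa\leq1/5$ then $(2-\kappa)/(9\kappa)\geq1$, and Corollary~\ref{cor:upper} gives $\eta_\alpha(K)\leq\theta^2\leq\tanh^2(\varepsilon/2)$. If $\alpha>\alpha_\star$, the mechanism $\mathrm{BSC}\big(1/(1+e^\varepsilon)\big)$ violates the bound by Example~\ref{ex:bsc} and (F1).

\textbf{Corollary~\ref{cor:markov}.} The hypothesis on $d_n$ implies $d_n<1$. The ratio of two entries in a column of $K^n$ is then at most $(1+d_n)/(1-d_n)$, so $\theta(K^n)\leq d_n$. The hypothesis is equivalent to $\kappa\leq2(1-d_n^2)/(10-d_n^2)$. The first claim now follows from Theorem~\ref{thm:main} and the first inequality in~\eqref{eq:theta-only}, the case $\eta_{\chi^2}(K^n)=0$ being trivial. The second claim is the upper bound in~\eqref{eq:main}.

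\section{Proof of Theorem~\ref{thm:jeffreys}}\noindent
Let $K=W_{q,u,v}$. We use the following results of~\cite{Yadav}. The supremum defining $\eta^{\rm J}_\alpha$ may be restricted to pairs having the same two-point support~\cite[Theorem 1]{Yadav}. Moreover, $\eta^{\rm J}_\alpha(K)\geq\eta$, and this inequality is strict when~\eqref{eq:jeffreys} fails~\cite[Theorem 3(a),(b)]{Yadav}.

Assume~\eqref{eq:jeffreys}. Then $\kappa\leq1/2$, so $\alpha<2$. By~\eqref{eq:qary}, the assumption is equivalent to
\begin{equation}\label{eq:jeffreys-condition}
(1-\theta^2)(1+\kappa)\geq3\kappa(1-\eta).
\end{equation}
Fix distinct $a,b\in(-1,1)$, labelled so that $|b|\geq|a|$, and put $\Delta=a-b$. Define $(h_1,h_1')$ by~\eqref{eq:h} for the pair $(\mu_a,\mu_b)$, and $(h_2,h_2')$ for the pair $(\mu_b,\mu_a)$. It remains to show that
\begin{equation}\label{eq:jeffreys-goal}
\log(1+h_1')+\log(1+h_2')\leq\eta\big[\log(1+h_1)+\log(1+h_2)\big].
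\end{equation}
The variables given by Lemma~\ref{lem:beta} for the two pairs are $Z_1=b+\Delta V$ and $Z_2=a-\Delta V$. As $K$ is of erasure type, Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:jeffreys-gain}
\frac{\eta}{h_i'}\geq\frac1{h_i}+\gamma_i,\qquad\text{where }\gamma_i=\frac{2(1-\theta^2)}{\kappa\Delta^2}\,\E Z_i^2,\quad i=1,2.
\end{equation}
The variables $Z_1,Z_2$ equal $\frac{a+b}2\pm\Delta(V-\frac12)$, and $\E(V-\frac12)^2=(1+\kappa)/12$ by~\eqref{eq:moments}. With~\eqref{eq:jeffreys-condition}, this gives
\begin{equation}\label{eq:jeffreys-sum}
\gamma_1+\gamma_2\geq\frac{(1-\theta^2)(1+\kappa)}{3\kappa}\geq1-\eta.
\end{equation}

We next check that the direction with the larger output divergence receives the larger gain $\gamma_i$. Let $\psi(t)\propto t^{1-\alpha}(1-t)^\alpha$ be the density of $V$. For $0<t<1/2$, we have $\psi(t)\geq\psi(1-t)$ and $(b+\Delta t)^2-(a-\Delta t)^2=(1-2t)(b^2-a^2)\geq0$. So for every non-decreasing $f$ on $[0,1)$,
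\begin{equation*}
\E f(Z_1^2)-\E f(Z_2^2)=\int_0^{1/2}\big[\psi(t)-\psi(1-t)\big]\Big[f\big((b+\Delta t)^2\big)-f\big((a-\Delta t)^2\big)\Big]\,\mathrm dt\geq0.
\end{equation*}
The choices $f(s)=s$ and $f(s)=1/(1-\theta^2s)$ give $\gamma_1\geq\gamma_2$ and $h_1'\geq h_2'$. In particular, $\gamma_1\geq(1-\eta)/2$.

Put $s_i=\eta/h_i'$ and $r_i=1/h_i+(1-\eta)/2$. From~\eqref{eq:jeffreys-gain}, \eqref{eq:jeffreys-sum} and the previous paragraph,
\begin{equation*}
s_2\geq s_1\geq r_1,\qquad s_1+s_2\geq r_1+r_2.
\end{equation*}
The function $F(t)=\log(1+\eta/t)$ is convex and decreasing on $(0,\infty)$. Its tangents at $s_1$ and $s_2$ give
\begin{equation*}
\sum_{i=1}^2\big[F(r_i)-F(s_i)\big]\geq|F'(s_2)|\,(s_1+s_2-r_1-r_2)+\big(|F'(s_1)|-|F'(s_2)|\big)(s_1-r_1)\geq0.
\end{equation*}
Finally, $F(s_i)=\log(1+h_i')$, while $F(r_i)\leq\eta\log(1+h_i)$ by~\eqref{eq:pade}. This proves~\eqref{eq:jeffreys-goal}, and the theorem follows.

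\end{document}
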